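\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}

\def\pf{\noindent {\bf Proof~~}}
\def\endpf{\hfill\rule{2mm}{2mm}\par\bigskip}

\title{One Tutte path lengthens any chordless circuit of a $3$-connected, $K_{3,3}$-minor free graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Birmel\'e's theorem states that longest circuits have chords in $3$-connected graphs without a $K_{3,3}$ minor. We give a short proof, which replaces one arc of a chordless circuit by a longer path. We also show that the case analysis in the preprint of the original proof is incomplete.
\end{abstract}

The following conjecture on circuits, that is, cycles, dates from 1976 and remains open~\cite{DZ26}:

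\begin{conjecture}[Thomassen]
In a $3$-connected graph, no longest circuit is chordless.
\end{conjecture}

Zhang~\cite{Zha87} settled it for planar graphs that are cubic or have minimum degree at least four, and Thomassen~\cite{Tho97} for all cubic graphs. Our subject is the result of Birmel\'e~\cite{Bir08}:

\begin{theorem}\label{main}
If a $3$-connected graph has no $K_{3,3}$ minor, then each of its longest circuits has a chord.
\end{theorem}

Planar graphs have no such minor, so this includes:

\begin{corollary}
No longest circuit of a $3$-connected planar graph is chordless.
\end{corollary}

The argument of~\cite{Bir08} looks for a $K_{3,3}$ minor in each possible arrangement of three components attached to the circuit. In its arXiv version, at least, it has a gap: we end this note with a planar graph having all the properties from which the minor is supposed to follow. We know of no other earlier proof.

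Our proof examines no such arrangements. It takes a minimal set cut off by three vertices, runs a Tutte path through it, and counts vertices. Tutte's theorem and cuts of size three already appear in the work on planar graphs of minimum degree four; see~\cite{WZ25}, which builds on~\cite{Zha87}. Contracting the components outside the circuit, and paying for pairwise non-consecutive lost vertices with new ones, are ideas used by Thomassen~\cite{Tho97,Tho18}. That count only shows that the new circuit is no shorter than the old one. We make it strict by prescribing the first edge and one further vertex of the path.

\medskip

Graphs are finite and simple, and $N(Y)$ is the set of vertices outside $Y$ that have a neighbour in $Y$. Besides Menger's theorem, we use two classical results.

\begin{theorem}[Wagner~\cite{Wag37}, Hall~\cite{Hal43}]\label{hall}
Apart from the complete graph $K^5$, every $3$-connected graph with no $K_{3,3}$ minor is planar.
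\end{theorem}

\begin{theorem}[Tutte~\cite{Tut56}, Thomassen~\cite{Tho83}]\label{tutte}
Let $x,y,u$ be distinct vertices on the outer face of a plane graph $H$, and suppose that some $x$--$y$ path passes through $u$. Then such a path $Q$ can be chosen so that every component of $H\setminus Q$ has at most three neighbours on $Q$, and at most two if it contains a vertex on the outer face of $H$.
\end{theorem}

This is usually stated for $2$-connected $H$, with an edge of the outer circuit prescribed instead of $u$. To get the form above, apply that statement in each $2$-connected block traversed by the given path, between the vertices where the path enters and leaves the block. These vertices, like $u$, lie on the outer circuits of their blocks, and each remaining part of $H$ is attached to the traversed blocks at no more than one vertex.

\bigskip

\noindent {\bf Proof of Theorem~\ref{main} :}

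Suppose that $G$ is a counterexample, with a chordless longest circuit $C$. Each component of $G\setminus C$ has at least three neighbours on $C$; contract it to a single vertex. This creates no $K_{3,3}$ minor, no chord and no longer circuit. It also preserves $3$-connectedness. Indeed, deleting two vertices of $C$ leaves a contraction of a connected graph. If at most one of the two deleted vertices is on $C$, then what remains of $C$ is connected and is adjacent to every other remaining vertex.

We may thus assume that $T=V(G)\setminus V(C)$ is independent. Every vertex of $C$ has a neighbour in $T$, since $C$ is chordless. No vertex of $T$ is adjacent to two consecutive vertices of $C$, since $C$ is longest. Hence $G$ has no triangle, and by Theorem~\ref{hall} we may draw it in the plane.

\medskip

Fix an edge $f$ of $C$, and a set $S_0$ of three vertices on one face that includes both ends of $f$. Choose $X\subseteq V(G)\setminus S_0$ minimal under inclusion subject to $|X|\geq 2$ and $|N(X)|\leq 3$. This is possible because $V(G)\setminus S_0$ satisfies both conditions. By minimality,
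\begin{equation}\label{min}
\mbox{if $Y\subsetneq X$ and $|N(Y)|\leq 3$, then $|Y|\leq 1$.}
\end{equation}
Put $S=N(X)$.

\begin{lemma}\label{piece}
\begin{description}
\item[i)] $|S|=3$, and the graph $M$ obtained from $G[X\cup S]$ by adding a vertex $z$ with neighbourhood $S$ is planar.
\item[ii)] Every vertex of $S$ has at least two neighbours in $X$.
\item[iii)] There is an arc $P$ of $C$, with distinct ends $p,q\in S$, such that $X\cap V(C)\subseteq V(P)\subseteq X\cup S$ and the neighbour $u$ of $p$ on $P$ lies in $X$.
\end{description}
\end{lemma}

\pf
\begin{description}
\item[i)] If $X=V(G)\setminus S_0$, then $S=S_0$ and we put $z$ in the chosen face. Otherwise at least four vertices lie outside $X$, so $G\setminus(X\cup S)$ has a component. By $3$-connectedness, this component has three neighbours, which make up $S$. Contract it to $z$.

\item[ii)] Suppose that $X$ has only two vertices. If they are adjacent, they have a common neighbour in $S$, which gives a triangle. If not, both are adjacent to all of $S$, which gives a $K_{3,3}$ in $M$. So $|X|\geq 3$. Now if a vertex of $S$ had only one neighbour $a$ in $X$, then $X\setminus\{a\}$ would violate~(\ref{min}).

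\item[iii)] The set $X$ meets $C$, for otherwise it is independent and any two of its vertices violate~(\ref{min}). As $X$ avoids the ends of $f$, there is a shortest subpath $P$ of $C-f$ having all of $X\cap V(C)$ as inner vertices. Its ends lie in $S$ and their neighbours on $P$ lie in $X$. Between those neighbours, $P$ can leave and re-enter $X$ only at the third vertex of $S$, so $V(P)\subseteq X\cup S$.
\end{description}
\endpf

Write $S=\{p,q,r\}$. Let $H$ be obtained from $G[X\cup S]$ by deleting $p$, and also deleting $r$ if it lies on $C\setminus P$. Thus $H$ contains $X$ and meets $C$ exactly in $P-p$. Draw $M$ with $z$ on its outer face. In the resulting drawing of $H$, the outer face is incident with $q$, with $r$ if $r\in V(H)$, and with all the neighbours in $H$ of the deleted vertices.

After a reflection, we may assume that $zq,zr,zp$ is the clockwise order at $z$. Turning clockwise around $p$ from $pz$, let $pt$ be the first edge that goes to $X\setminus\{u\}$. It exists by Lemma~\ref{piece}~ii), and $t\in T$ because $C$ is chordless. The point of this choice is that
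\begin{equation}\label{sides}
\parbox{.85\textwidth}{every circuit $q\,z\,p\,t\ldots q$ of $M$ has the edge $zr$ on its left, and all the edges from $p$ to $X\setminus\{t,u\}$ on its right.}
\end{equation}

\begin{lemma}\label{exists}
Some $t$--$q$ path of $H$ passes through $u$.
\end{lemma}

\pf
If not, then by Menger's theorem a vertex $s\neq u$ meets all the paths of $H$ from $u$ to $\{t,q\}$. In particular, $s$ lies on $P-p$. Let $K$ be the component of $H-s$ containing $u$. It avoids $t$ and $q$, so $K\cap X$ is a proper subset of $X$ with $N(K\cap X)\subseteq\{p,r,s\}$. By~(\ref{min}), $K\cap X=\{u\}$, and the neighbours of $u$ are exactly $p$, $r$ and $s$.

One of these is in $T$, and it can only be $r$. Hence $r\in V(H)$, and so $r\in K$. By Lemma~\ref{piece}~ii), $r$ has a second neighbour in $X$. This neighbour is not in $K$, so it is $s$. But then $urs$ is a triangle.
\endpf

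Let $Q$ be the $t$--$q$ path through $u$ that Theorem~\ref{tutte} provides in $H$.

\begin{lemma}\label{cover}
$Q$ does not miss two consecutive vertices of $P-p$.
\end{lemma}

\pf
Suppose that a component $K$ of $H\setminus Q$ contains an edge of $P$. Apart from vertices of $Q$, the set $N(K\cap X)$ can contain only $p$ and $r$. It cannot have both of these extra vertices, for then the connected set $K\cup\{r\}$ would avoid the circuit $z\,p\,Q\,z$ and, by~(\ref{sides}), meet both its sides. If it has one of them, then $K$ contains a vertex on the outer face of $H$, and so has at most two neighbours on $Q$. Therefore $|N(K\cap X)|\leq 3$.

As $t\notin K$, it follows from~(\ref{min}) that $K\cap X$ is a single vertex $w$. So $K=\{w,r\}$, and $wr$ is an edge of $P$ lying strictly between $u$ and $q$. Since $r$ is on the outer face, $K$ has at most two neighbours on $Q$. Yet it has three: the two vertices next to it on $P$, and a neighbour of $w$ in $T$.
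\endpf

It remains to count. The path $P'$ formed by the edge $pt$ and $Q$ joins $p$ to $q$ and avoids $C\setminus P$. Let $k$ be the number of its vertices in $T$. Since $T$ is independent and $C$ is chordless, deleting them breaks $P'$ into $k+1$ disjoint subpaths of $P$. These include both ends of $P$, so they are separated along $P$ by $k$ gaps.

By Lemma~\ref{cover}, each gap contains at most one vertex. The first gap contains none, because $p$ is a subpath by itself and its neighbour $u$ is on $P'$. Thus $P'$ misses at most $k-1$ vertices of $P$ and has $k$ new ones. Replacing $P$ by $P'$ gives a circuit longer than $C$, a contradiction.
\endpf

\noindent {\bf Remark.}
The proof in the arXiv version of~\cite{Bir08} uses the maximality of $C$ only through Lemma~4 there. That lemma says that each component of $G\setminus C$ has at least three attachments, that every vertex of $C$ is an attachment, that no component is attached to two consecutive vertices, and that no two attachments of one component have their successors attached to a common component. These properties do not force a $K_{3,3}$ minor.

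To see this, let $C$ be the circuit $0,1,\ldots,23$, with labels modulo $24$. For $i=0,1,2,3$, add vertices $a_i$ and $b_i$ with neighbourhoods
\[
A_i=\{0,2,11\}+6i \qquad\mbox{and}\qquad B_i=\{3,7,10\}+6i .
\]
\begin{itemize}
\item The eight triples partition $V(C)$, so the graph is cubic. It is planar: draw $a_i$ and $b_i$ inside $C$ for even $i$, and outside for odd $i$.

\item An edge cut of size at most two would split $C$ into two arcs without splitting any triple. This is impossible, because both $A_i$ and $B_i$ cross $B_{i+1}$ (indices modulo $4$), which puts all the triples in the same arc. Being cubic and $3$-edge-connected, the graph is $3$-connected.

\item The distances along $C$ are $2,9,11$ within $A_i$ and $3,4,7$ within $B_i$. They are distinct and different from $1$. So no triple contains consecutive vertices, and a pair contained in a triple can be shifted to another such pair only by a multiple of $6$.
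\end{itemize}
All four properties hold, yet there is no $K_{3,3}$ minor. In agreement with Theorem~\ref{main}, $C$ is not a longest circuit: its arc $0,1,2,3,4$ can be replaced by $0,a_0,2,1,b_3,4$.

\begin{thebibliography}{10}

\bibitem{Bir08}
E.~Birmel\'e.
\newblock Every longest circuit of a $3$-connected, $K_{3,3}$-minor free graph has a chord.
\newblock {\em J. Graph Theory}, 58:293--298, 2008. Preprint: arXiv:0711.2360.

\bibitem{DZ26}
R.~Du and X.~Zhan.
\newblock The ST conjecture on longest paths and its revised version.
\newblock arXiv:2612.21926, 2026.

\bibitem{Hal43}
D.W. Hall.
\newblock A note on primitive skew curves.
\newblock {\em Bull. Amer. Math. Soc.}, 49:935--936, 1943.

\bibitem{Tho83}
C.~Thomassen.
\newblock A theorem on paths in planar graphs.
\newblock {\em J. Graph Theory}, 7:169--176, 1983.

\bibitem{Tho97}
C.~Thomassen.
\newblock Chords of longest cycles in cubic graphs.
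\newblock {\em J. Combin. Theory Ser. B}, 71:211--214, 1997.

\bibitem{Tho18}
C.~Thomassen.
\newblock Chords in longest cycles.
\newblock {\em J. Combin. Theory Ser. B}, 129:148--157, 2018.

\bibitem{Tut56}
W.T. Tutte.
\newblock A theorem on planar graphs.
\newblock {\em Trans. Amer. Math. Soc.}, 82:99--116, 1956.

\bibitem{Wag37}
K.~Wagner.
\newblock \"Uber eine Erweiterung eines Satzes von Kuratowski.
\newblock {\em Deutsche Math.}, 2:280--285, 1937.

\bibitem{WZ25}
H.~Wu and S.~Zhang.
\newblock Chords of longest cycles passing through a specified small set.
\newblock arXiv:2502.10657, 2025.

\bibitem{Zha87}
C.-Q. Zhang.
\newblock Longest cycles and their chords.
\newblock {\em J. Graph Theory}, 11:521--529, 1987.

\end{thebibliography}

\end{document}
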